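\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
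\newcommand{\mcZ}{\mathcal{Z}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}

\title{The minimal degree in an arbitrary weighted projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the least degree of a non-degenerate $d$-dimensional subvariety of $\bfP(w_0,\dots,w_n)$ for all weights and all $d$. It is always attained by a toric variety, and so equals the least normalized volume in an explicit finite set of polytopes. When $w_0=1$, and for curves with arbitrary weights, we evaluate this minimum and prove that every variety attaining it is rational. This removes the divisibility and dimension hypotheses from a theorem of Banks and Ramkumar, and proves their conjecture on curves in weighted projective threefolds. Finally, we show that rationality fails in general: there are varieties of minimal degree that are of general type.
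\end{abstract}

\maketitle

\section{Introduction}

A variety of codimension $c$ that spans $\bfP^n$ has degree at least $c+1$. The varieties for which equality holds were classified by del Pezzo and Bertini, and all of them are rational \cite{EH87}. Motivated by the work of Brown and Erman on weighted syzygies \cite{BE25}, Banks and Ramkumar \cite{BR26} asked for the corresponding bound in a weighted projective space $\bfP(\bfw)=\bfP(w_0,\dots,w_n)$. Here $w_0\le\dots\le w_n$ have greatest common divisor $1$, and a subvariety is \textbf{non-degenerate} if its ideal lies in $(x_0,\dots,x_n)^2$. For $1\le d\le n$ we write $\delta_d(\bfw)$ for the least degree of a non-degenerate subvariety of dimension $d$, and we say that those attaining it have \textbf{minimal degree}.

The main theorem of \cite{BR26} treats \emph{divisible} weights, meaning that $w_0=w_1=1$ and $w_i\mid w_{i+1}$ for all $i$. With $c=n-d$, the bounds of \cite[Proposition 3.4 and Theorem 5.3]{BR26} can be written as
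\begin{equation}\label{eq_BR}
\delta_d(\bfw)=\frac{1}{w_{c+2}\cdots w_n}\left(\frac1{w_1}+\dots+\frac1{w_{c+1}}\right).
\end{equation}
Varieties of minimal degree are shown there to be rational when $d$ is at most the multiplicity of the largest weight. Outside the divisible case, \cite[Section 6]{BR26} gives a lower bound for curves in $\bfP(1,1,m,m')$ and conjectures the sharp one. This leaves two questions.
\begin{enumerate}
\item What is $\delta_d(\bfw)$ for arbitrary weights?
\item Is every variety of minimal degree rational?
\end{enumerate}
We answer both. Much of the dependence on the weights is captured by one recursion.

\begin{definition}\label{def_b}
Define integers $b_0,\dots,b_n$ as follows. If $w_i\notin\N w_0+\dots+\N w_{i-1}$, and in particular if $i=0$, set $b_i=0$. Otherwise set
\[
b_i=1+\max\Big\{\sum_{j<i}c_jb_j \;:\; c_j\in\N,\ \sum_{j<i}c_jw_j=w_i\Big\}.
\]
Let $\beta_r=\max_{i\le r}b_i/w_i$.
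\end{definition}

\begin{mainthm}[Theorems \ref{thm_formula} and \ref{thm_rational}]\label{thmA}
Suppose that $w_0=1$, and let $X\subseteq\bfP(\bfw)$ be a non-degenerate subvariety of dimension $d\ge1$ and codimension $c$. Then
\[
\deg(X)\ \ge\ \frac{\beta_{c+1}}{w_{c+2}\cdots w_n}.
\]
The bound is attained for all such $\bfw$ and $d$, and equality forces $X$ to be rational.
\end{mainthm}

The bound reduces to \eqref{eq_BR} exactly when $w_1\mid w_2\mid\dots\mid w_{c+1}$, and is smaller otherwise (Remark \ref{rmk_divisible}). Since $d$ is unrestricted, the rationality statement goes beyond \cite{BR26} even for divisible weights.

With no assumption on the weights, the answer to the first question is a volume.

\begin{mainthm}[Theorem \ref{thm_toric} and Corollary \ref{cor_volume}]\label{thmB}
Let $\bfw$ be arbitrary. For every non-degenerate subvariety $X\subseteq\bfP(\bfw)$ there is a non-degenerate toric subvariety of the same dimension whose Hilbert function is at most that of $X$ in every degree. Consequently
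\[
\delta_d(\bfw)=\min\ d!\,\vol\Big(\conv\Big(\frac{a_0}{w_0},\dots,\frac{a_n}{w_n}\Big)\Big),
\]
where the minimum is over all $a_0,\dots,a_n\in\Z^d$ such that the vectors $(w_i,a_i)$ span $\Q^{d+1}$ and none is an $\N$-linear combination of the earlier ones.
\end{mainthm}

The minimum can be restricted to an explicit finite set (Remark \ref{rmk_finite}). We do not have a closed form for it when both $d>1$ and $w_0>1$. For curves we can evaluate it for all weights.

\begin{mainthm}[Theorem \ref{thm_curves} and Proposition \ref{prop_width}]\label{thmC}
Let $\bfw$ be arbitrary.
\begin{enumerate}
\item If some weight is an $\N$-linear combination of the earlier ones, then $\delta_1(\bfw)=\beta_n$, and every curve of minimal degree is isomorphic to $\bfP^1$.
\item Otherwise $\delta_1(\bfw)=\min_{a\in\Z^{n+1}\setminus\Z\bfw}\big(\max_i a_i/w_i-\min_i a_i/w_i\big)$, and every curve of minimal degree is rational.
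\end{enumerate}
\end{mainthm}

\begin{example}
For $\bfw=(1,1,m,m')$ the recursion gives $0,\ 1,\ m+1,\ m'+\lfloor m'/m\rfloor+1$. Hence
\[
\delta_1(1,1,m,m')=1+\frac{\lfloor m'/m\rfloor+1}{m'}=1+\frac1m+\frac1{m'}-\frac{m'\bmod m}{mm'}.
\]
This proves \cite[Conjecture 6.4]{BR26}. For $\bfw=(1,3,4,7)$ the recursion gives $0,1,2,4$, so the curve of degree $4/7$ in \cite[Section 6]{BR26} has minimal degree.
\end{example}

In view of Theorems \ref{thmA} and \ref{thmC}, one might expect a positive answer to the second question for all weights. This is false.

\begin{mainthm}[Theorem \ref{thm_irrational}]\label{thmD}
In characteristic zero, there are well-formed weighted projective spaces containing varieties of minimal degree that are of general type.
\end{mainthm}

Our arguments draw on several known ideas. The valuations behind Theorem \ref{thmB} are those of the theory of Newton--Okounkov bodies \cite{KK12,LM09}. We do not use the whole value semigroup, which need not be finitely generated, but select one value for each variable. Theorem \ref{thmC}(1) rests on Hopf's inequality for products of linear series. The number in Theorem \ref{thmC}(2) is the lattice width of the moment simplex. Lattice width is known to compute the least degree of a covering family of curves on a toric surface \cite{LS} and the minimal fibering degree of a toric variety \cite{LeS}, so we claim no novelty for that value. See also \cite{Ito} for the relation between linear spaces on toric varieties and lattice projections. The proof of Theorem \ref{thmA} cuts by general forms of the largest weight, as is done in \cite[Proposition 3.4]{BR26}; without divisibility these forms may have base points.

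Section \ref{sec_prelim} fixes notation. Theorems \ref{thmB}, \ref{thmC}, \ref{thmA} and \ref{thmD} are proved in Sections \ref{sec_toric}, \ref{sec_curves}, \ref{sec_one} and \ref{sec_irrational}, respectively. We end with two questions.

\section{Degree, non-degeneracy and toric subvarieties}\label{sec_prelim}

This section collects the facts about degree that we need and introduces the toric varieties that will attain our bounds.

\begin{setup}
We work over an algebraically closed field $\kk$, of any characteristic until Section \ref{sec_irrational}, and $\N$ contains $0$. Let $S=\kk[x_0,\dots,x_n]$ with $\deg(x_i)=w_i$, where $w_0\le\dots\le w_n$ and $\gcd(w_0,\dots,w_n)=1$. Let $\mfm=(x_0,\dots,x_n)$ and $\bfP(\bfw)=\Proj S$. We do not require $\bfP(\bfw)$ to be \textbf{well-formed}, that is, we allow $n$ of the weights to have a common factor.

Subvarieties are closed, integral and of positive dimension. Given a subvariety $X$, we write $R=S/I_X$ for its coordinate ring and $HF_X$ for its Hilbert function. We write $R^{<i}$ and $R^{\le i}$ for the subalgebras generated by the $x_j$ with $j<i$ and $j\le i$.
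\end{setup}

For a finitely generated positively graded $\kk$-algebra $R$ of Krull dimension $d+1$, put
\[
\deg(R)=\lim_{t\to1^-}(1-t)^{d+1}\sum_{e\ge0}\dim_\kk(R_e)\,t^e ,
\]
and put $\deg(X)=\deg(S/I_X)$. If $X$ is non-degenerate, then $R_e\ne0$ for all large $e$, and for such $e$ we have $HF_X(t)\le HF_X(t+e)$. The Hilbert quasi-polynomial therefore has constant leading coefficient, and $HF_X(t)\sim\deg(X)\,t^d/d!$. Thus our degree is that of \cite[Section 2]{BR26}.

Three properties are immediate from the definition. An inequality between the Hilbert functions of two algebras of the same dimension gives the same inequality between their degrees. Dividing by a non-zerodivisor of degree $m$ multiplies the degree by $m$. Adjoining a variable of degree $m$ divides it by $m$.

\begin{lemma}\label{lem_nondeg}
A subvariety $X$ is non-degenerate if and only if $x_i\notin R^{<i}$ for all $i$.
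\end{lemma}

\begin{proof}
If $x_i\in R^{<i}$, then $I_X$ contains a form $x_i-g(x_0,\dots,x_{i-1})$, which is not in $\mfm^2$. Conversely, let $f\in I_X\setminus\mfm^2$ be homogeneous, and let $x_i$ be the last variable in its linear part. The nonlinear terms of $f$ involve only variables of weight less than $w_i$, so $x_i\in R^{<i}$.
\end{proof}

\begin{definition}
Let $A=(a_0,\dots,a_n)$ with $a_i\in\Z^d$, and let $\hat A$ be the matrix with columns $\hat a_i=(w_i,a_i)$. We call $A$ \textbf{admissible} if $\hat A$ has rank $d+1$ and $\hat a_i\notin\N\hat a_0+\dots+\N\hat a_{i-1}$ for all $i$. We call $A$ \textbf{primitive} if the $\hat a_i$ generate $\Z^{d+1}$. We set
\[
X_A=\Proj\kk[\N\hat A]\subseteq\bfP(\bfw),\qquad \Delta_A=\conv(a_0/w_0,\dots,a_n/w_n),
\]
where the semigroup ring is graded by the first coordinate.
\end{definition}

\begin{lemma}\label{lem_toric}
If $A$ is admissible, then $X_A$ is a non-degenerate subvariety of dimension $d$, and
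\[
\deg(X_A)=\frac{d!\,\vol(\Delta_A)}{[\Z^{d+1}:\Z\hat A]}.
\]
If $A$ is also primitive, then every maximal minor of $\hat A$ has absolute value at most $w_n^{d+1}\deg(X_A)$.
\end{lemma}

\begin{proof}
Non-degeneracy follows from Lemma \ref{lem_nondeg}. The normalization of $\kk[\N\hat A]$ is finite and birational over it, so it has the same degree. A basis for its part of degree $t$ is indexed by the points of $\Z\hat A$ in $\{t\}\times t\Delta_A$. Since the weights are coprime, the points of $\Z\hat A$ with first coordinate $t$ form a coset of a fixed sublattice of $\Z^d$ of index $[\Z^{d+1}:\Z\hat A]$. Counting these points as $t\to\infty$ gives the formula. Finally, if $I$ is a set of $d+1$ indices, then $\conv(a_i/w_i:i\in I)\subseteq\Delta_A$ has volume $|\det\hat A_I|/(d!\prod_{i\in I}w_i)$.
\end{proof}

\section{Degree bounds for arbitrary weights}\label{sec_toric}

In this section we prove Theorem \ref{thmB}. We begin by constructing a valuation adapted to the order of the variables.

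Let $X$ be a non-degenerate subvariety of dimension $d$. Let $J$ be the set of indices $i$ such that $x_i$ is transcendental over $R^{<i}$. The $x_j$ with $j\in J$ form a transcendence basis of the fraction field $L$ of $R$, so $|J|=d+1$. Order $\Z^J$ lexicographically, and let $v$ be the valuation of $\kk(x_j:j\in J)$ that sends a polynomial to its least exponent vector. Thus $v(x_j)=e_j$. Extend $v$ to the finite extension $L$. The extension takes values in $\Q^J$. Its residue field is algebraic over $\kk$, and hence equals $\kk$. For a subspace $V\subseteq L$, write $v(V)$ for the set of values of its nonzero elements.

\begin{lemma}\label{lem_val}
Let $V,V'\subseteq R$ be nonzero finite-dimensional subspaces.
\begin{enumerate}
\item $|v(V)|=\dim V$.
\item (Hopf's inequality) $\dim VV'\ge\dim V+\dim V'-1$, where $VV'$ is the span of all products.
\item Let $\omega\colon\Q^J\to\Q$ be the linear map with $\omega(e_j)=w_j$. Then $\omega(v(f))=e$ for all nonzero $f\in R_e$.
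\item If $i\in J$, then $e_i\notin v(R^{<i})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Elements with distinct values are linearly independent. Since the residue field is $\kk$, the successive quotients of the filtration of $V$ by values have dimension one.

(2) We have $v(VV')\supseteq v(V)+v(V')$. Nonempty finite subsets $P,Q$ of a totally ordered abelian group satisfy $|P+Q|\ge|P|+|Q|-1$.

(3) There is a nontrivial relation $\sum_r g_rf^r=0$ with $g_r\in\kk[x_j:j\in J]$. Passing to a homogeneous component, we may assume that $g_r$ is homogeneous of degree $E-re$ for some $E$. Two nonzero terms must have the same value, so $(r-r')v(f)=v(g_{r'})-v(g_r)$ for some $r\ne r'$. Applying $\omega$ gives the claim.

(4) The algebra $R^{<i}$ is algebraic over $\kk(x_j:j\in J,\ j<i)$. Its values therefore lie in the $\Q$-span of the $e_j$ with $j<i$.
\end{proof}

\begin{thm}\label{thm_toric}
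Let $X\subseteq\bfP(\bfw)$ be a non-degenerate subvariety of dimension $d$. There is a primitive admissible $A\in(\Z^d)^{n+1}$ with $HF_{X_A}(t)\le HF_X(t)$ for all $t$.
\end{thm}

\begin{proof}
By Lemma \ref{lem_nondeg}, $R^{<i}_{w_i}$ is a proper subspace of $R^{\le i}_{w_i}$. By Lemma \ref{lem_val}(1), we can choose a nonzero $y_i\in R^{\le i}_{w_i}$ with
\[
\gamma_i:=v(y_i)\notin v(R^{<i}_{w_i}).
\]
For $i\in J$ we take $y_i=x_i$, as Lemma \ref{lem_val}(4) allows. The group $\Gamma$ generated by the $\gamma_i$ is then free of rank $d+1$. By Lemma \ref{lem_val}(3) we have $\omega(\gamma_i)=w_i$, so $\omega(\Gamma)=\Z$. We may therefore identify $\Gamma$ with $\Z\times\Z^d$ in such a way that $\gamma_i=(w_i,a_i)$. This defines a primitive $A$.

Suppose that $\gamma_i=\sum_{j<i}c_j\gamma_j$ with $c_j\in\N$. Then $\prod_{j<i}y_j^{c_j}$ lies in $R^{<i}_{w_i}$ and has value $\gamma_i$, contrary to the choice of $y_i$. So $A$ is admissible. Finally, every element of $\N\hat A$ of degree $t$ is the value of a monomial in the $y_i$ lying in $R_t$. Hence $HF_{X_A}(t)\le|v(R_t)|=HF_X(t)$.
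\end{proof}

\begin{cor}\label{cor_volume}
For all $\bfw$ and $1\le d\le n$, the number $\delta_d(\bfw)$ is the minimum of $d!\,\vol(\Delta_A)$ over the admissible $A\in(\Z^d)^{n+1}$. In particular, it does not depend on $\kk$.
\end{cor}

\begin{proof}
By Theorem \ref{thm_toric} and Lemma \ref{lem_toric}, every non-degenerate $X$ of dimension $d$ satisfies $\deg(X)\ge d!\,\vol(\Delta_A)$ for some admissible $A$. Conversely, $\deg(X_A)\le d!\,\vol(\Delta_A)$ for every admissible $A$. These volumes have bounded denominators, so the minimum exists as soon as there is one admissible $A$.

To construct one, let $c=n-d$. Put $r_0=0$ and $r_i=\lfloor w_ir_{i-1}/w_{i-1}\rfloor+1$, so that the ratios $r_i/w_i$ strictly increase. Take $a_i=r_ie_1$ for $i\le c+1$, and $a_{c+j}=e_j$ for $2\le j\le d$.
\end{proof}

\begin{remark}\label{rmk_finite}
The configuration just constructed has $d!\,\vol(\Delta_A)\le n$. By Lemma \ref{lem_toric}, it suffices to minimize over the primitive $A$ for which all maximal minors of $\hat A$ have absolute value at most $nw_n^{d+1}$. These minors determine the lattice $\ker\hat A$, and hence $X_A$. So only finitely many toric varieties need to be examined.
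\end{remark}

\section{Curves of minimal degree}\label{sec_curves}

We now prove Theorem \ref{thmC}. The first step is to interpret the integers $b_i$ of Definition \ref{def_b}.

\begin{lemma}\label{lem_b}
If $X$ is non-degenerate, then $\dim R^{\le i}_{w_i}\ge b_i+1$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $i$. If $b_i=0$, the claim holds because $x_i\ne0$ in $R$. Otherwise choose $c_j\in\N$ with $\sum_{j<i}c_jw_j=w_i$ and $\sum_{j<i}c_jb_j=b_i-1$. The space $R^{<i}_{w_i}$ contains $\prod_{j<i}(R^{\le j}_{w_j})^{c_j}$. By Hopf's inequality, this product has dimension at least $1+\sum_{j<i} c_jb_j=b_i$. Since $x_i\notin R^{<i}$, the claim follows.
\end{proof}

Note that $\beta_n>0$ if and only if some weight is an $\N$-linear combination of the earlier ones. This always holds when $w_0=1$, since then $b_1=1$.

\begin{thm}\label{thm_curves}
Suppose that $\beta_n>0$, and choose $i$ with $b_i/w_i=\beta_n$. Then $\delta_1(\bfw)=\beta_n$. If $C$ is a curve of minimal degree, then the forms of degree $w_i$ map $C$ isomorphically onto a rational normal curve in $\bfP^{b_i}$.
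\end{thm}

\begin{proof}
The sequence $A=(b_0,\dots,b_n)$ is admissible by the definition of the $b_j$, and $\Delta_A=[0,\beta_n]$. So $\delta_1(\bfw)\le\beta_n$.

Let $C$ be a non-degenerate curve with coordinate ring $R$. If $R_e\neq0$, Hopf's inequality gives $\dim R_{te}\ge t(\dim R_e-1)+1$. Letting $t\to\infty$, we obtain
\begin{equation}\label{eq_upper}
\dim R_e\le e\deg(C)+1\qquad\text{for all }e\ge0.
\end{equation}
Taking $e=w_i$ and using Lemma \ref{lem_b} gives $\deg(C)\ge b_i/w_i$.

Suppose that equality holds, and put $V=R_{w_i}$. For all $t\ge1$, Hopf's inequality and \eqref{eq_upper} give
\[
tb_i+1\le\dim V^t\le\dim R_{tw_i}\le tb_i+1.
\]
So the Veronese subring $\bigoplus_tR_{tw_i}$ is generated by $V$ and has Hilbert function $tb_i+1$. It therefore embeds $C$ as a non-degenerate integral curve of degree $b_i$ in $\bfP^{b_i}$, which is a rational normal curve.
\end{proof}

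\begin{example}
Let $\bfw=(1^{r_0},m^{r_1},(m')^{r_2})$ with $1<m<m'$ and all $r_j\ge1$, and let $k=\lfloor m'/m\rfloor$. The last variable of weight $m$ has $b_i=(r_0-1)m+r_1$, and $b_n=(r_0-1)m'+r_1k+r_2$. Hence
\[
\delta_1(\bfw)=r_0-1+\max\Big\{\frac{r_1}{m},\ \frac{r_1k+r_2}{m'}\Big\}.
\]
Either term can be the larger. For instance, $\delta_1(1^2,2^3,3)=\delta_1(1^2,2^3)=5/2$. In contrast with the divisible case, a new variable need not raise the minimal degree of a curve.
\end{example}

In the remaining case the weights are the minimal generators of a numerical semigroup, and rationality requires a different argument. For $a\in\Q^{n+1}$ put
\[
\phi(a)=\max_i\Big(-\frac{a_i}{w_i}\Big),\qquad \psi(a)=\phi(a)+\phi(-a)=\max_i\frac{a_i}{w_i}-\min_i\frac{a_i}{w_i}.
\]
The function $\phi$ is subadditive and positively homogeneous.

\begin{prop}\label{prop_width}
If $\beta_n=0$, then $\delta_1(\bfw)=\min\{\psi(a):a\in\Z^{n+1}\setminus\Z\bfw\}$, and every curve of minimal degree is rational.
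\end{prop}

\begin{proof}
Since $\beta_n=0$, the admissible sequences are exactly the elements of $\Z^{n+1}\setminus\Z\bfw$. The formula follows from Corollary \ref{cor_volume}.

Let $C$ be a curve of minimal degree, with normalization $\widetilde C$. Choose $\mu\in\Z^{n+1}$ with $\mu\cdot\bfw=1$, and put $\theta=x^\mu$ and $f_i=x_i/\theta^{w_i}\in\kk(C)^\times$. For $p\in\widetilde C$ let $v_p=(\ord_pf_i)_i\in\Z^{n+1}$, and let $\Sigma$ be the finite set of points with $v_p\ne0$.

If $q$ is divisible by all the weights, the line bundle $\mcO(q)$ is generated by the sections $x_i^{q/w_i}$. Its rational section $\theta^q$ therefore has order $q\phi(v_p)$ at $p$. Thus
\[
\deg(C)=\sum_{p\in\Sigma}\phi(v_p),\qquad\text{while}\qquad\sum_{p\in\Sigma}v_p=0.
\]
In particular $|\Sigma|\ge2$. Since $\prod f_i^{\mu_i}=1$, each $v_p$ is orthogonal to $\mu$, so the $\Q$-span of the $v_p$ does not contain $\bfw$. By the minimality of $C$, every nonzero integer vector $a$ in this span satisfies $\psi(a)\ge\deg(C)$.

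We claim that if $c_p\in\Q$ and $a=\sum_{p\in\Sigma} c_pv_p$ is an integer vector, then the $c_p$ are all congruent modulo $\Z$. Suppose not. After subtracting a constant from all the $c_p$ and taking fractional parts, we may assume that $\min c_p=0$ and that $\kappa=\max c_p$ lies in $(0,1)$. Since $-a=\sum(\kappa-c_p)v_p$, we have
\begin{equation}\label{eq_width}
\psi(a)\le\sum c_p\phi(v_p)+\sum(\kappa-c_p)\phi(v_p)=\kappa\deg(C).
\end{equation}
This forces $a=0$. Now choose $p'$ with $c_{p'}=\kappa$. Then $-\kappa v_{p'}=\sum_{p\ne p'}c_pv_p$, so the first sum in \eqref{eq_width} is at least $\kappa\psi(v_{p'})\ge\kappa\deg(C)$. The same argument, using a point with $c_{p'}=0$, applies to the second sum. This contradicts the equality in \eqref{eq_width} and proves the claim.

Let $H$ be the group of divisors of degree zero supported on $\Sigma$. The claim says that every homomorphism $H\to\Q/\Z$ that kills all the divisors $\operatorname{div}(f_i)$ is zero. So these divisors generate $H$. Two distinct points of $\widetilde C$ are therefore linearly equivalent, and $\widetilde C\cong\bfP^1$.
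\end{proof}

\section{Spaces with a variable of weight one}\label{sec_one}

In this section we assume that $w_0=1$, and we deduce Theorem \ref{thmA} from the case of curves. For a subvariety $X$, let $X^\circ$ be the affine open set where $x_0\neq0$. A hypersurface section of $X$ may have components in $V(x_0)$. The next lemma shows that we may discard them.

\begin{lemma}\label{lem_section}
Let $X$ be non-degenerate of dimension $d\ge2$, and let $h\in S_{w_n}$ be general. Then the scheme $X^\circ\cap V(h)$ is integral of dimension $d-1$. Its closure $X'$ is non-degenerate in $V(h)\cong\bfP(w_0,\dots,w_{n-1})$, and $\deg(X')\le w_n\deg(X)$.
\end{lemma}

\begin{proof}
Put $m=w_n$. As $x_n$ appears in $h$, we have $S/(h)\cong\kk[x_0,\dots,x_{n-1}]$, and $h\notin R^{<n}$. The space $R_m$ contains $x_0^{m-w_j}x_j$ for every $j$, so it embeds $X^\circ$ in a projective space. Let $Y$ be the closure of the image. Then $X^\circ$ is the complement in $Y$ of the hyperplane corresponding to $x_0^m$.

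Let $H$ be the hyperplane corresponding to $h$. By Bertini's theorem, which for embedded varieties holds in every characteristic \cite[\S6]{Jou83}, the scheme $Y\cap H$ is integral of dimension $d-1$. The exact sequence
\[
0\to\mcO_Y\xrightarrow{\ h\ }\mcO_Y(1)\to\mcO_{Y\cap H}(1)\to0
\]
and the equality $H^0(\mcO_Y)=\kk$ show that the only elements of $R_m$ vanishing on $Y\cap H$ are the scalar multiples of $h$. In particular $x_0^m$ does not vanish on it. So $X^\circ\cap V(h)$ is a dense open subscheme of $Y\cap H$.

Suppose that $X'$ is degenerate. By Lemma \ref{lem_nondeg}, a form $x_j-g(x_0,\dots,x_{j-1})$ with $j<n$ vanishes on it. Then $x_0^{m-w_j}(x_j-g)=\lambda h$ in $R$ for some $\lambda\in\kk$. The left side lies in $R^{<n}$, so $\lambda=0$. Since $R$ is a domain, we get $x_j=g$ in $R$, which contradicts the non-degeneracy of $X$.

Finally, the coordinate ring of $X'$ is a quotient of $R/hR$ of the same dimension. This gives the degree bound.
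\end{proof}

\begin{thm}\label{thm_formula}
Suppose that $w_0=1$ and $1\le d\le n$, and let $c=n-d$. Then
\[
\delta_d(\bfw)=\frac{\beta_{c+1}}{w_{c+2}\cdots w_n}.
\]
\end{thm}

\begin{proof}
Let $X$ be non-degenerate of dimension $d$. Applying Lemma \ref{lem_section} $d-1$ times gives a non-degenerate curve in $\bfP(w_0,\dots,w_{c+1})$ of degree at most $w_{c+2}\cdots w_n\deg(X)$. By Theorem \ref{thm_curves}, this curve has degree at least $\beta_{c+1}$. For sharpness, take a non-degenerate curve of degree $\beta_{c+1}$ in $\bfP(w_0,\dots,w_{c+1})$ and adjoin the variables $x_{c+2},\dots,x_n$ to its coordinate ring.
\end{proof}

\begin{remark}\label{rmk_divisible}
Definition \ref{def_b} gives $b_i\le1+w_i\beta_{i-1}$, so $\beta_r\le1/w_1+\dots+1/w_r$. If $w_1\mid\dots\mid w_r$, then equality holds by induction. Conversely, suppose that equality holds. Then $b_i=1+w_i\beta_{i-1}$ for $1\le i\le r$, and the ratios $b_i/w_i$ strictly increase. The maximum that defines $b_i$ is then attained with $c_j=0$ for all $j<i-1$, so $w_{i-1}\mid w_i$. Thus, for $w_0=1$, formula \eqref{eq_BR} is correct if and only if $w_1\mid\dots\mid w_{c+1}$.
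\end{remark}

To prove rationality, we fiber $X$ by curves of minimal degree that share a common point.

\begin{thm}\label{thm_rational}
If $w_0=1$, then every variety $X\subseteq\bfP(\bfw)$ of minimal degree is rational.
\end{thm}

\begin{proof}
By Theorem \ref{thm_curves} we may assume that $d\ge2$. Let $B$ be the affine space $\prod_{j=c+2}^nS_{w_j}$. Let $\mcZ\subseteq X^\circ\times B$ be the family with fibers $\mcZ_h=X^\circ\cap V(h_{c+2},\dots,h_n)$. It is a vector bundle over $X^\circ$, so it is integral. Let $\mcC$ be its closure in $X\times B$.

Apply Lemma \ref{lem_section} successively to $h_n,\dots,h_{c+2}$. We obtain a Zariski dense set $D\subseteq B(\kk)$ such that, for $h\in D$, the scheme $\mcZ_h$ is integral and its closure is a non-degenerate curve in $\bfP(w_0,\dots,w_{c+1})$ of degree at most $\beta_{c+1}$. By Theorem \ref{thm_curves}, this closure is isomorphic to $\bfP^1$.

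For $q$ divisible by all the weights, $x_0^q$ cuts out an effective Cartier divisor $E$ on $\mcC$ whose complement is $\mcZ$. Both $\mcC$ and $E$ are flat over some dense open set $W\subseteq B$. For $h\in W$, the divisor $E$ thus restricts to an effective Cartier divisor on $\mcC_h$, so $\mcC_h$ is the scheme-theoretic closure of $\mcZ_h$. Fix $h\in D\cap W$. Then $\mcC_h\cong\bfP^1$. Since $\mcC$ is flat and proper over $W$, we may shrink $W$ around $h$ so that all geometric fibers over $W$ are isomorphic to $\bfP^1$.

Choose a point $p\in\mcZ_h(\kk)$, and choose $\lambda\in\kk$ so that $g=x_1-\lambda x_0^{w_1}$ vanishes at $p$. By non-degeneracy, $g$ is not identically zero on $\mcZ_h$. Put $g_j=x_0^{w_j-w_1}g$, and consider the map
\[
\bfA^{d-1}\to B,\qquad(t_j)_{j}\mapsto(h_j-t_jg_j)_{j}.
\]
It sends $0$ into $W$, and hence sends the generic point into $W$. Let $F=\kk(t_{c+2},\dots,t_n)$, and let $\mcC_F$ be the corresponding fiber. This is a smooth projective geometrically integral curve of genus zero over $F$. All the $h_j$ and $g_j$ vanish at $p$, so $p$ is an $F$-point of $\mcC_F$. Hence $\mcC_F\cong\bfP^1_F$.

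Finally, consider the morphism $(h_j/g_j)_j\colon X^\circ\setminus V(g)\to\bfA^{d-1}$. Its fiber over $0$ is nonempty and one-dimensional, so it is dominant. Its generic fiber is the open subset of $\mcC_F$ where $x_0g\neq0$. Thus $\kk(X)$ is purely transcendental over $F$, and hence over $\kk$.
\end{proof}

When $w_0>1$, the minimal degree need not be attained by a cone over a curve.

\begin{example}
Let $\bfw=(5,6,8,9)$. The first degree containing two monomials is $14$, and the monomials are $x_0x_3$ and $x_1x_2$. So the surfaces of minimal degree are exactly the $V(x_0x_3-\lambda x_1x_2)$ with $\lambda\ne0$. None of them is a cone.
\end{example}

\section{Irrational varieties of minimal degree}\label{sec_irrational}

In this section $\kk$ has characteristic zero. We prove Theorem \ref{thmD} by embedding a quotient of a Fermat hypersurface. The group will be large enough to separate the monomials of low degree, which makes the degree minimal, and small enough for the quotient to remain of general type. Such quotients are birational to toric hypersurfaces whose Newton polytope is a simplex; see \cite{Moe} for irrationality results on toric hypersurfaces. We find the group by a count of Gilbert--Varshamov type.

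Fix a prime $\ell\ge257$, and let $N=\ell-1$ and $\one=(1,\dots,1)\in\F_\ell^N$. Let
\[
\Omega=\{\gamma\in\N^N:\gamma_1+\dots+\gamma_N<\ell\}.
\]
This set has $\binom{2N}{N}<4^N$ elements. Reduction modulo $\ell$ identifies it with a subset of $\F_\ell^N$.

\begin{lemma}\label{lem_code}
There is a linear subspace $U\subseteq\F_\ell^N$ such that
\begin{enumerate}
\item distinct elements of $\Omega$ are distinct modulo $U^\perp$, and
\item $u+t\one\notin\Omega$ for all nonzero $u\in U$ and all $t\in\F_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be spanned by $N/2$ independent uniformly random vectors. A given nonzero vector lies in $U^\perp$ with probability $\ell^{-N/2}$. So (1) fails with probability less than $\frac12\,16^N\ell^{-N/2}<\frac12$. Each nontrivial linear combination of the chosen vectors is uniformly distributed. So (2) fails with probability at most $\ell^{N/2+1}4^N\ell^{-N}=\ell\,(16/\ell)^{N/2}<\ell\,4^{-N}<\frac12$.
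\end{proof}

\begin{setup}\label{setup_fermat}
Fix $U$ as in Lemma \ref{lem_code} and a primitive $\ell$-th root of unity $\zeta$. Let $u\in U$ act on $\kk[z]=\kk[z_1,\dots,z_N]$ by $z_i\mapsto\zeta^{u_i}z_i$. Let $z^{\alpha_0},\dots,z^{\alpha_n}$ be the minimal monomial generators of $\kk[z]^U$. By Lemma \ref{lem_code}(1), they include $z_1^\ell,\dots,z_N^\ell$.

For an integer $s\geq1$, put
\[
p_i=1+i\,\ell\,N!\,s,\qquad\Pi=p_1\cdots p_N,\qquad q_i=\Pi/p_i\qquad(1\le i\le N).
\]
The $p_i$ are pairwise coprime and congruent to $1$ modulo $\ell$, and $q_N\le q_i\le Nq_N$. Grade $\kk[z]$ by $\deg(z_i)=q_i$. Let $w_j=\deg(z^{\alpha_j})$, with the generators numbered so that these weights are weakly increasing. The polynomial $f=\sum_iz_i^{\ell p_i}$ is invariant and homogeneous of degree $\ell\Pi$. It is irreducible, because its only singular point is the origin. Define
\[
X=\Proj\,(\kk[z]/(f))^U\subseteq\bfP(\bfw).
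\]
\end{setup}

\begin{lemma}\label{lem_wellformed}
The space $\bfP(\bfw)$ is well-formed, and $X$ is a non-degenerate subvariety of dimension $N-2$ and of general type.
\end{lemma}

\begin{proof}
For well-formedness, we show that for each prime $\pi$ at least two of the weights are prime to $\pi$. If $\pi\nmid\ell\Pi$, take the weights of $z_1^\ell$ and $z_2^\ell$.

Suppose that $\pi\mid p_i$. Then $\pi$ divides every $q_j$ except $q_i$. By Lemma \ref{lem_code}(2) we have $e_i\notin U$, so some invariant monomial has $z_i$-exponent $1$. The same is then true of some generator. This generator and $z_i^\ell$ have weights prime to $\pi$.

Suppose that $\pi=\ell$. The weight of $z^\gamma$ is congruent to $\one\cdot\gamma$ modulo $\ell$. For each $i$, Lemma \ref{lem_code}(2) gives $\one\notin U+\F_\ell e_i$. So some invariant monomial, and hence some generator, omits $z_i$ and has weight prime to $\ell$. Take one such generator. Applying the same statement to a variable that occurs in it gives a second.

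The kernel of $S\to\kk[z]^U$ lies in $\mfm^2$, since the generators are minimal. The ideal $I_X$ is generated by this kernel and a lift of $f=\sum_i(z_i^\ell)^{p_i}$, which also lies in $\mfm^2$. So $X$ is non-degenerate.

The $\Pi$-th Veronese subring of $\kk[z]$ is the polynomial ring in the $y_i=z_i^{p_i}$. Hence $X=Y/U$, where $Y=V(\sum_i y_i^\ell)\subseteq\bfP^{N-1}$ and $u$ acts by $y_i\mapsto\zeta^{u_i}y_i$. The hypersurface $Y$ is smooth, and $K_Y=\mcO_Y(1)$ is ample.

We use the Reid--Tai criterion \cite{Reid87,Tai82}. Suppose that for every $u\ne0$, the eigenvalues of $u$ on the cotangent space at each fixed point, written as powers of $\zeta$ with exponents in $[0,\ell)$, have exponent sum at least $\ell$. The criterion says that the action is then free in codimension one and that $Y/U$ has canonical singularities. (Changing $\zeta$ amounts to replacing $u$ by a multiple.)

Let $y\in Y$ be fixed by $u\ne0$. Then the $u_i$ with $y_i\ne0$ share a common value $-t$. The exponents of $u$ on the cotangent space of $\bfP^{N-1}$ at $y$ are the entries of $u+t\one$, with one zero entry omitted. The action on the conormal space of $Y$ is trivial, because $Y$ has an invariant local equation. So the exponent sum for $Y$ is the sum of the entries of $u+t\one$, taken in $[0,\ell)$. This is at least $\ell$ by Lemma \ref{lem_code}(2). Therefore $X$ has canonical singularities and $K_X$ pulls back to the ample divisor $K_Y$. It follows that $X$ is of general type.
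\end{proof}

\begin{thm}\label{thm_irrational}
For $s\gg0$, the variety $X$ of Setup \ref{setup_fermat} has minimal degree. Thus, for every prime $\ell\ge257$, some well-formed weighted projective space contains a variety of minimal degree that has dimension $\ell-3$ and is of general type.
\end{thm}

\begin{proof}
Let $g\in\kk[z]$ be a nonzero form of degree $e>0$ on which $U$ acts through a character $\chi$. By Molien's formula, the Hilbert series of $(\kk[z]/(g))^U$ is
\[
\frac1{|U|}\sum_{u\in U}\frac{1-\chi(u)t^e}{\prod_i(1-\zeta^{u_i}t^{q_i})}.
\]
By Lemma \ref{lem_code}(2), a nonzero $u\in U$ has at least two nonzero entries. Its term therefore has a pole of order at most $N-2$ at $t=1$, and
\begin{equation}\label{eq_molien}
\deg\big((\kk[z]/(g))^U\big)=\frac{e}{|U|\,q_1\cdots q_N}.
\end{equation}
Below, $K_1,K_2,K_3$ are positive constants that depend only on $\ell$ and $U$. Taking $g=f$ gives
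\begin{equation}\label{eq_degX}
\deg(X)=\frac{\ell\,\Pi}{|U|\,q_1\cdots q_N}=\frac{\ell\,p_1}{|U|\,q_2\cdots q_N}\le\frac{K_1\,s}{q_N^{N-1}}.
\end{equation}

Let $d=N-2$ and $c=n-d$. By Theorem \ref{thm_toric}, it suffices to prove that $\deg(X_A)\ge\deg(X)$ for every primitive admissible $A\in(\Z^d)^{n+1}$. Let $\Lambda=\ker\hat A\subseteq\Z^{n+1}$. This is a saturated lattice of rank $c$, orthogonal to $\bfw$. Let $\alpha$ be the $N\times(n+1)$ matrix with columns $\alpha_j$. Its kernel has rank $n+1-N=c-1$, so $\alpha(\Lambda)\ne0$. Every $\mu\in\alpha(\Lambda)$ satisfies $\sum_iq_i\mu_i=0$, and therefore
\begin{equation}\label{eq_divis}
\mu=(p_1m_1,\dots,p_Nm_N)\quad\text{for some }m\in\Z^N\text{ with }\textstyle\sum_im_i=0.
\end{equation}

\emph{Case 1: $\alpha(\Lambda)=\Z\mu$ has rank one.} Then $\Lambda\cap\ker\alpha$ is saturated of rank $c-1$, so $\Lambda\supseteq\ker\alpha$. Hence $\N\hat A$ is isomorphic to the image of $\N\alpha_0+\dots+\N\alpha_n$ in $\Z^N/\Z\mu$. Write $\mu=\mu^+-\mu^-$ for the decomposition into positive and negative parts, and let $g=z^{\mu^+}-z^{\mu^-}$. The ring $\kk[z]/(g)$ is the semigroup ring of the image of $\N^N$ in $\Z^N/\Z\mu$. Since $\mu$ reduces to an element of $U^\perp$, the group $U$ acts on $g$ through a character, and the coordinate ring of $X_A$ is $(\kk[z]/(g))^U$.

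Let $m$ be as in \eqref{eq_divis}. We have $m\equiv\mu$ modulo $\ell$. So $m^+$ and $m^-$ are distinct vectors that agree modulo $U^\perp$, and they have the same coordinate sum. By Lemma \ref{lem_code}(1), this sum is at least $\ell$. Hence $\deg(g)\ge\ell\Pi$, and \eqref{eq_molien} gives $\deg(X_A)\ge\deg(X)$.

\emph{Case 2: $\alpha(\Lambda)$ has rank at least two.} Let $M$ be an $(n+1)\times c$ matrix whose columns are a basis of $\Lambda$. Since $A$ is primitive, the maximal minors of $M$ agree up to sign with the complementary maximal minors of $\hat A$. We can choose two rows of $\alpha$ and $c-2$ rows of the identity matrix to form a matrix $Q$ with $\det(QM)\ne0$. By \eqref{eq_divis}, this determinant is divisible by $p_ip_j$ for some $i\neq j$, so its absolute value is at least $s^2$.

The entries and size of $Q$ are bounded independently of $s$ and $A$. By the Cauchy--Binet formula, some maximal minor of $\hat A$ has absolute value at least $s^2/K_2$. Since $w_n\le K_3q_N$, Lemma \ref{lem_toric} gives
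\[
\deg(X_A)\ge\frac{s^2}{K_2K_3^{N-1}q_N^{N-1}}.
\]
By \eqref{eq_degX}, this exceeds $\deg(X)$ once $s>K_1K_2K_3^{N-1}$.
\end{proof}

These examples have dimension at least $254$, and we have not tried to lower it. On the other hand, curves of minimal degree are always rational.

\begin{question}
What is the least dimension of an irrational variety of minimal degree? Is every surface of minimal degree rational?
\end{question}

Theorem \ref{thmD} makes a list in the style of del Pezzo and Bertini unlikely for arbitrary weights. Theorem \ref{thmA} suggests a setting where one may exist.

\begin{question}
Can the varieties of minimal degree be classified when $w_0=1$?
\end{question}

\end{document}
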